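\documentclass{amsart}
\usepackage{amssymb,a4wide}

\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cH{\mathcal{H}}
\newcommand\cT{\mathcal{T}}
\newcommand\cU{\mathcal{U}}
\newcommand\cV{\mathcal{V}}
\newcommand\cX{\mathcal{X}}
\newcommand\bS{\mathbb{S}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\Db{D^b}
\newcommand\udim{\operatorname{\underline{dim}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\gldim}{gl.dim}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
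\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Serre dimension one in global dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The upper Serre dimension extends the fractional Calabi-Yau dimension to categories whose Serre functor is not periodic. We classify the triangular algebras of global dimension at most two whose upper Serre dimension is at most one, over an algebraically closed field of any characteristic. The connected ones are exactly the algebras derived equivalent to
\begin{itemize}
\item the path algebra of an acyclic quiver, or
\item a weighted projective line.
\end{itemize}
The proof rests on a formula for the determinant of a matrix of graded indices, which also gives an inequality between the upper and the lower Serre dimension. We show that the classification fails for length categories with infinitely many simple objects.
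\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Van Roosmalen \cite{vR} classified the hereditary abelian categories which are fractionally Calabi-Yau. Their dimensions are at most one. One would like to know the converse: is a category of dimension at most one necessarily derived equivalent to a hereditary category? To include all quivers and all weighted projective lines, the question should be asked without any periodicity of the Serre functor $\bS$. The suitable invariants are then the upper and lower Serre dimensions of Elagin and Lunts \cite{EL}. They are the linear growth rates of the extreme cohomological degrees of $\bS^m$, and for a fractionally Calabi-Yau category both equal the Calabi-Yau dimension.

We work over an algebraically closed field $k$. A finite dimensional algebra is \emph{triangular} if its quiver has no oriented cycles. Our main result answers the question for triangular algebras of global dimension at most two.

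\begin{theorem}\label{theorem:Main}
Let $A$ be a connected triangular algebra with $\gldim A \leq 2$. The upper Serre dimension of $A$ is at most $1$ if and only if $\md A$ is derived equivalent to
\begin{enumerate}
\item the category of representations of a finite acyclic quiver, or
\item the category $\coh \mathbb{X}$ of coherent sheaves on a weighted projective line.
\end{enumerate}
\end{theorem}

Write $\tau=\bS[-1]$. The hypothesis is one-sided and asymptotic: it only says that the top cohomological degree of $\tau^{-m}A$ is at most $o(m)$. Along the way we show that, outside Dynkin type, a lower Serre dimension below one has to be compensated by an upper Serre dimension above one.

\begin{theorem}\label{theorem:Inequality}
Let $A$ be a connected triangular algebra with $\gldim A \leq 2$ and with $n$ simple modules. Let $\alpha$ and $\beta$ be its upper and lower Serre dimensions, and assume that $\alpha<2$. If $A$ is not derived equivalent to a Dynkin quiver, then
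$$\frac{n-1}{2-\alpha}+\frac{1}{2-\beta}\geq n.$$
\end{theorem}

The classification in \cite{vR} holds for Ext-finite categories with no further finiteness assumption. In contrast, both of our theorems depend on having only finitely many simple objects.

\begin{theorem}\label{theorem:Infinite}
There are connected, infinite, acyclic quivers with relations whose categories $\cA$ and $\cA'$ of finite dimensional representations have global dimension two, satisfy Serre duality, and have the following properties.
\begin{enumerate}
\item Neither $\cA$ nor $\cA'$ is derived equivalent to a hereditary category.
\item Every $\tau$-orbit in $\Db\cA$ stays in a bounded range of cohomological degrees.
\item For every $X\in\Db\cA'$, the cohomological degrees of the objects $\tau^{-m}X$, $m\geq 0$, are bounded above. Moreover, $\bS^rM\cong M[r-1]$ for some $M\neq 0$ and $r>0$.
\end{enumerate}
\end{theorem}

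The closest earlier classification results assume a stability condition. Kikuta, Ouchi and Takahashi \cite{KOT} treat Serre dimension less than one when there is a stability condition of Gepner type, and Sung \cite{Su} studies categories with a stability condition of small global dimension. Without such an assumption, Brav, Gao and Wang \cite{BGW} classify the smooth and proper fractionally Calabi-Yau categories of dimension zero in characteristic zero. For gentle algebras, the Serre dimensions are computed from winding numbers in \cite{CES}, and there Theorem \ref{theorem:Main} is a reflection of the Poincar\'e-Hopf formula. Our determinant formula can be seen as a replacement for that formula when no surface is available.

We do not settle the question for all algebras of finite global dimension, nor for smooth and proper dg categories. The bound on the global dimension is needed to have cluster tilting subcategories, and triangularity is used in Corollary \ref{corollary:Determinant} and Proposition \ref{proposition:Equality}.

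Here is an outline of the proof. Put $F=\bS[-2]$ and $\Lambda=\bigoplus_j\Hom(A,F^{-j}A)$. A cluster tilting subcategory $\cU$ of $\Db\md A$ gives a sequence of $\Lambda$-modules $M_m$, one for each shift $\cU[m]$, and matrices $G_m$ of graded indices with $\det G_m=\pm t^{K_m}$. In \S\ref{section:Indices} we prove that
$$K_{m-1}-K_m=n+\deg c_m$$
whenever $M_m$ is sincere, where $c_m\in\bZ[t]$ is the graded Cartan determinant of $\Lambda/\operatorname{ann}M_m$. This leads to Theorem \ref{theorem:Inequality}. If the Serre dimension is at most one, it forces $c_m=1$ for most $m$. The key step is that the numerical condition $c_m=1$ implies that $\Lambda/\operatorname{ann}M_m$ has finite global dimension. In \S\ref{section:Classification} we deduce that one quotient of $\Lambda$ occurs on arbitrarily long intervals, that this quotient is derived equivalent to a hereditary category, and finally that it is derived equivalent to $A$. The choice of $\cU$ is made in \S\ref{section:Choice}, and Theorem \ref{theorem:Infinite} is proved in \S\ref{section:Infinite}.

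\section{Preliminaries}

\subsection{Notations and conventions}

Algebras are basic, and algebras and their right modules are finite dimensional. We write $D$ for the vector space dual. For a collection $M$ of modules, $\Fac M$ and $\Sub M$ consist of the quotients and the submodules of objects of $\add M$. An algebra is \emph{piecewise hereditary} if it is derived equivalent to a hereditary abelian category. By Happel's theorem \cite{Ha} (see also \cite[\S5]{CR}), a connected piecewise hereditary algebra is derived equivalent to the path algebra of an acyclic quiver or to a canonical algebra, that is, to one of the categories in Theorem \ref{theorem:Main}.

Put $R=\bZ[t,t^{-1}]$. For a nonzero matrix $G$ over $R$, we write $\deg G$ and $\val G$ for the largest and the smallest exponent occurring in $G$, and we put $G^*(t)=G(t^{-1})^{\mathrm{T}}$.

\subsection{Serre dimensions}

Let $A$ be an algebra of finite global dimension, and put $\cD=\Db\md A$ and $\bS=-\otimes^L_ADA$. For $X\in\cD$, let $\sup X$ and $\inf X$ be the extreme degrees in which $X$ has cohomology. The \emph{upper} and \emph{lower Serre dimensions} \cite{EL} are
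$$\alpha=\lim_{a\to\infty}\frac{-\inf\bS^aA}{a}=\lim_{a\to\infty}\frac{\sup\bS^{-a}A}{a},\qquad
\beta=\lim_{a\to\infty}\frac{-\sup\bS^aA}{a}=\lim_{a\to\infty}\frac{\inf\bS^{-a}A}{a}.$$
The limits exist because $\sup$ is subadditive on derived tensor products, and because Serre duality gives $\inf\bS^aA=-\sup\bS^{1-a}A$. They are derived invariants. A piecewise hereditary algebra has $\alpha\leq 1$, since $\tau^{-1}$ is right exact for a $t$-structure with a hereditary heart. We will also use that $\gldim A=\sup\bS^{-1}A$.

\emph{Until the end of \S\ref{section:Classification}, $A$ is connected, $\gldim A\leq 2$ and $\alpha<2$.} Triangularity will be mentioned when it is needed. Let $P_1,\ldots,P_n$ be the indecomposable projective modules, and put
$$F=\bS[-2],\qquad \mu=\frac{1}{2-\alpha},\qquad\lambda=\frac{1}{2-\beta}.$$
We have $F^{-1}\cD^{\leq0}\subseteq\cD^{\leq0}$ and $F\cD^{\geq0}\subseteq\cD^{\geq0}$. Since every $X\in\cD$ lies in $\thick A$, we find
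\begin{equation}\label{equation:Range}
-a/\lambda-o(a)\leq\inf F^{-a}X\leq\sup F^{-a}X\leq-a/\mu+o(a)\qquad(a\to\infty)
\end{equation}
for $X\neq0$. In particular, $\Hom(X,F^jY)$ is nonzero for only finitely many $j$, and $F$ acts freely on the isomorphism classes of nonzero objects.

\subsection{Aisles}

\begin{lemma}\label{lemma:Aisles}
Let $B$ be an algebra of finite global dimension. Let $\cX$ be an extension-closed full subcategory of $\Db\md B$ with $D^{\leq-1}\subseteq\cX\subseteq D^{\leq0}$.
\begin{enumerate}
\item The subcategory $\cX\cap\md B$ is a torsion class, and $\cX$ is the aisle of the corresponding tilted $t$-structure.
\item If $\tau\cX=\cX$, then $B$ is piecewise hereditary.
\end{enumerate}
\end{lemma}

\begin{proof}
A quotient module $X/Y$ is an extension of $Y[1]$ by $X$. So $\cX\cap\md B$ is closed under quotients and extensions. The truncation triangle shows that an object $X\in D^{\leq0}$ lies in $\cX$ if and only if $H^0X$ does. This proves (1), see \cite{HRS}. For (2), apply to each block of $B$ the result \cite[Proposition 2.2]{vR} that the heart of a nontrivial $\tau$-invariant aisle is hereditary and derived equivalent to the given category.
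\end{proof}

\subsection{Cluster tilting subcategories}\label{subsection:Cluster}

A functorially finite subcategory $\cU\subseteq\cD$ is \emph{cluster tilting} if
$$\cU=\{X\mid\Hom(\cU,X[1])=0\}=\{X\mid\Hom(X,\cU[1])=0\}.$$
By \eqref{equation:Range}, $H^0F^{-a}A=0$ for $a\gg0$. Under this condition
$$\cT=\add\{F^jA\mid j\in\bZ\}$$
is cluster tilting, by \cite[Theorem 1.23]{Iy} (see also \cite{Am}). Every cluster tilting subcategory $\cU$ has the following properties \cite{IY,KZ}.
\begin{itemize}
\item We have $F\cU=\cU$. Every $X\in\cD$ lies in a triangle $U^1\to U^0\to X\to U^1[1]$ with $U^0,U^1\in\cU$, unique up to trivial summands.
\item The functor $X\mapsto\Hom(-,X)|_\cU$ gives an equivalence from $\cD/[\cU[1]]$ to the category of finitely presented $\cU$-modules.
\item Let $X\in\cU$ be indecomposable, and let $\cU'$ be obtained from $\cU$ by omitting the $F$-orbit of $X$. Let $X'$ be the cone of the minimal left $\cU'$-approximation of $X$, or the cocone of the minimal right $\cU'$-approximation. Then $X'$ is indecomposable, $X'\notin\cU$, and $\cU'$ together with the $F$-orbit of $X'$ is cluster tilting. This is called a \emph{mutation} of $\cU$ at $X$.
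\end{itemize}
The split Grothendieck group $K(\cU)$ is a free $R$-module, where $t[U]=[FU]$. The \emph{index} of $X$ is $\ind_\cU X=[U^0]-[U^1]\in K(\cU)$.

\section{Graded indices}\label{section:Indices}

\subsection{Indices and dimension vectors}

The two lemmas in this subsection are graded versions of facts from \cite{DK,Pa,AIR}. Gradings of this kind were used to study derived equivalences by Amiot and Oppermann \cite{AO}.

\begin{lemma}\label{lemma:Basis}
Let $\cU$ and $\cV$ be cluster tilting. Then $K(\cU)$ has rank $n$, and $\ind_\cU:K(\cV)\to K(\cU)$ is an isomorphism. Its inverse sends $[U]$ to $[V^0]-[V^1]$, where $U\to V^0\to V^1\to U[1]$ is a triangle with $V^0,V^1\in\cV$.
\end{lemma}

\begin{proof}
Choose a triangle $U^1\to U^0\to V^1\to U^1[1]$ with $U^i\in\cU$. The composition $U^0\to V^1\to U[1]$ is zero, so the octahedral axiom gives a triangle $U^1\to U\oplus U^0\to V^0\to U^1[1]$. Hence $[U]=\ind_\cU V^0-\ind_\cU V^1$, and $\ind_\cU$ is onto. Comparing with $\cT$ in both directions shows that all ranks equal $n$. A surjection between free $R$-modules of rank $n$ is an isomorphism.
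\end{proof}

Choose representatives $U_1,\ldots,U_n$ of the $F$-orbits of indecomposables in $\cU$, and let $U$ be their sum. Put
$$h_\cU X=\bigoplus_{j\in\bZ}\Hom(U,F^{-j}X),\qquad\udim h_\cU X=\Big(\sum_j\dim\Hom(U_i,F^{-j}X)\,t^j\Big)_i\in R^n.$$
Then $h_\cU U$ is a finite dimensional graded algebra, and $h_\cU$ identifies $\cD/[\cU[1]]$ with its category of graded modules. The projectives come from $\cU$ and the injectives from $\bS\cU=\cU[2]$.

\begin{lemma}\label{lemma:Pairing}
Let $\cU$ and $\cV$ be cluster tilting, let $V\in\cV$, and let $U^1\to U^0\to V\to U^1[1]$ be a triangle with $U^i\in\cU$. In the category of graded modules we have the following.
\begin{enumerate}
\item For $X\in\Fac h_\cU\cV$, the sequence
$$0\to\Hom(h_\cU V,X)\to\Hom(h_\cU U^0,X)\to\Hom(h_\cU U^1,X)\to0$$
is exact. Thus $\Ext^1(h_\cU V,X)=0$ and
$$\sum_j\dim\Hom(h_\cU F^jV,X)\,t^j=(\ind_\cU V)^*\udim X.$$
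\item For $X\in\Sub h_\cU\cV$ we have $\Ext^1(X,h_\cU V)=0$, and $\dim\Hom(X,h_\cU V)$ is given by a $\bZ$-linear function of $\udim X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The triangle gives a projective presentation of $h_\cU V$. The last map in (1) is onto for $X\in h_\cU\cV$, because $\Hom(V,\cV[1])=0$. As $h_\cU U^1$ is projective, it is then onto for all quotients of such $X$.

For (2), the index triangle of $V[-1]$ gives a triangle $W^0[1]\to V\to W^1[2]\to W^0[2]$ with $W^i\in\cU$. This yields an injective copresentation of $h_\cU V$, and the dual argument applies.
\end{proof}

From now on $h=h_\cT$, with representatives $P_1,\ldots,P_n$, and $\Lambda=hA$. Since $F^jA\in\cD^{\geq2}$ for $j>0$, the algebra $\Lambda$ is nonnegatively graded, with $A$ in degree zero.

The coefficient of $t^a$ in $\udim h(X[-N])$ is the dimension vector of $H^{-N}F^{-a}X$. For $a$ bounded above, $\inf F^{-a}X$ is bounded below. Hence \eqref{equation:Range} shows that, for fixed $X$ and $N\to\infty$,
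\begin{equation}\label{equation:Window}
\text{all exponents in $\udim h(X[-N])$ lie between $\lambda N-o(N)$ and $\mu N+o(N)$.}
\end{equation}

\subsection{A determinant formula}\label{subsection:Determinant}

Fix a cluster tilting subcategory $\cU$ with representatives $U_1,\ldots,U_n$. For $m\in\bZ$, let $J_m\subseteq\Lambda$ be the graded ideal given by the morphisms which factor through $\cU[m-1]$, and put
$$M_m=h(U[m]),\qquad B_m=\Lambda/J_m.$$
Note that $J_m$ annihilates $M_m$. Let $G_m$, $\Delta_m$ and $C_m$ be the matrices over $R$ whose $i$-th columns are
$$\ind_\cT U_i[m],\qquad\udim h(U_i[m]),\qquad\udim\big(hP_i/(hP_i)J_m\big),$$
respectively. Thus $C_m$ is the graded Cartan matrix of $B_m$, and we put $c_m=\det C_m$. By Lemma \ref{lemma:Basis}, $\det G_m=\pm t^{K_m}$ for an integer $K_m$.

\begin{proposition}\label{proposition:Identities}
The $B_m$-module $M_m$ is a tilting module. If $T^1\to T^0\to U[m]\to T^1[1]$ is a triangle with $T^i\in\cT$, then
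\begin{equation}\label{equation:Resolution}
0\to hT^1/(hT^1)J_m\to hT^0/(hT^0)J_m\to M_m\to0
\end{equation}
is exact. Moreover,
\begin{equation}\label{equation:Identities}
\Delta_m=C_mG_m=-t^{-1}C_m^*G_{m-1}.
\end{equation}
\end{proposition}

\begin{proof}
Let $P=P_i$, and choose a triangle $P\to V^0\to V^1\to P[1]$ with $V^0,V^1\in\cU[m]$. The map $V^1[-1]\to P$ is a right $\cU[m-1]$-approximation, so we have an exact sequence
\begin{equation}\label{equation:Coresolution}
0\to hP/(hP)J_m\to hV^0\to hV^1\to0.
\end{equation}
By Lemma \ref{lemma:Basis} this gives $C_m=\Delta_mG_m^{-1}$.

Next, choose a triangle $V_1\to V_0\to\bS P\to V_1[1]$ with $V_0,V_1\in\cU[m]$. We have $h(\bS P[-1])=h(FP[1])=0$. The map $h\bS P\to h(V_1[1])$ is dual to the map obtained by applying $\Hom(-,\cT)$ to $P\to\bS^{-1}V_1[1]$, which is a left $\cU[m-1]$-approximation. Its kernel is therefore the $i$-th injective $B_m$-module $I$, and we obtain an exact sequence
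$$0\to hV_1\to hV_0\to I\to0.$$
The vector $\udim I$ is the $i$-th column of $C_m^*$. Rotating the triangle gives $FP\to V_1[-1]\to V_0[-1]\to FP[1]$. So $[V_1]-[V_0]$ is the $i$-th column of $t\,G_{m-1}^{-1}$, and $C_m^*=-t\Delta_mG_{m-1}^{-1}$. This proves \eqref{equation:Identities}.

We have also seen that $DB_m\in\Fac M_m$. Lemma \ref{lemma:Pairing}(1), applied to the degree shifts of $DB_m$, says that the first map in \eqref{equation:Resolution} is injective. Together with \eqref{equation:Coresolution} and $\Ext^1(M_m,M_m)=0$, this shows that $M_m$ is tilting.
\end{proof}

\begin{definition}
The \emph{size} of $X\in\cD$ is $|X|=\dim_khX$. An integer $m$ is \emph{distant} for $\cU$ if $|U_i[m]|>\dim_k\Lambda$ for all $i$.
\end{definition}

Objects of $\cT[1]$ have size zero. So if $m$ is distant, then no $P_i$ lies in $\cU[m-1]$.

\begin{corollary}\label{corollary:Determinant}
Let $A$ be triangular and let $m$ be distant. Then $c_m\in1+t\bZ[t]$ and
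$$K_{m-1}-K_m=n+\deg c_m.$$
\end{corollary}

\begin{proof}
The entries of $C_m$ are polynomials, and $C_m(0)$ is the Cartan matrix of a quotient of $A$ by an ideal contained in the radical. Thus $C_m(0)$ is unitriangular. Now take determinants in \eqref{equation:Identities} and compare the largest exponents.
\end{proof}

\begin{lemma}\label{lemma:FinitelyMany}
There are only finitely many distinct ideals $J_m$.
\end{lemma}

\begin{proof}
The proof of Proposition \ref{proposition:Identities} shows that $J_m\in\Fac M_{m-1}$ and $\Lambda/J_m\in\Sub M_m$. Since $h$ is full and $\Hom(\cU[m-1],\cU[m])=0$, we find $\Hom_\Lambda(J_m,\Lambda/J_m)=0$. This is the tangent space at $J_m$ of the projective scheme of submodules of $\Lambda$. That scheme has only finitely many isolated points.
\end{proof}

\subsection{The case of equality}

In general, a Cartan determinant says little about the global dimension. The next proposition shows that the algebras $B_m$ are special. Its proof is modelled on Orlov's embedding of a graded singularity category into a derived category \cite{Or}. The additional point is that a minimal singular object is represented by a module, and a nonzero module has a nonzero dimension vector.

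\begin{proposition}\label{proposition:Equality}
Let $A$ be triangular, let $m$ be distant, and assume that $c_m=1$. Then
\begin{enumerate}
\item $\gldim B_m\leq2$,
\item $\Hom_\Lambda(M_m,B_m)=0$,
\item $J_{m+1}\subseteq J_m$, and if equality holds, then $\tau M_m\cong M_{m+1}$ in $\Db\md B_m$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) As $A$ is triangular, we can number the indecomposables of $\cT$ as $P_a$, $a\in\bZ$, so that $P_{a+n}=F^{-1}P_a$, $\End P_a=k$, and $\Hom(P_a,P_b)=0$ for $a>b$. Put $N_a=h_{\cU[m-2]}P_a$ and $N=\{N_a\mid a\in\bZ\}$. We work with graded modules.

The functor $h_{\cU[m-2]}$ kills exactly the morphisms which factor through $\cU[m-1]$. So $\add N$ is equivalent to the category of graded projective $B_m$-modules. In particular, $\End N_a=k$ and $\Hom(N_a,N_b)=0$ for $a>b$. By Lemma \ref{lemma:Pairing}(1), $C_m$ is the product of a matrix over $R$ and the matrix with columns $\udim N_1,\ldots,\udim N_n$. Since $c_m=1$, the vectors $\udim N_a$, $a\in\bZ$, form a $\bZ$-basis of $R^n$.

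We claim that
$$\Fac N\cap\Sub N=\add N.$$
Let $X$ be a counterexample of minimal dimension. It has no nonzero summand in $\add N$. Let $c$ be maximal such that $X$ is generated by the $N_a$ with $a\geq c$. Let $Y\subsetneq X$ be the sum of the images of all maps $N_a\to X$ with $a>c$. Then $Y\in\Fac N\cap\Sub N$, and
$$\Hom(N_a,Y)=\Hom(N_a,X)\quad(a>c),\qquad\Hom(Y,N_a)=0=\Hom(X,N_a)\quad(a\leq c).$$
For the last equality, note that a nonzero map $X\to N_a$ with $a\leq c$ has a nonzero composition with some map $N_b\to X$ with $b\geq c$. This forces $a=b=c$ and makes $N_c$ a summand of $X$.

Write $\udim X-\udim Y=\sum_br_b\udim N_b$, a nonzero finite sum. By Lemma \ref{lemma:Pairing} and the equalities above,
$$\sum_br_b\dim\Hom(N_a,N_b)=0\quad(a>c),\qquad\sum_br_b\dim\Hom(N_b,N_a)=0\quad(a\leq c).$$
Take for $a$ the largest index with $r_a\neq0$; the first equation shows that $a\leq c$. Now take for $a$ the smallest such index; the second equation gives $r_a=0$. This contradiction proves the claim.

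Let $f$ be a morphism in $\add N$. The sum of the images of all maps $N_a\to\ker f$ lies in $\Fac N\cap\Sub N=\add N$, and so it is a kernel of $f$ in $\add N$. Thus every second syzygy of a graded $B_m$-module is projective. The simple $B_m$-modules are graded, so $\gldim B_m\leq2$.

(2) Let $X$ be the image of a homogeneous map $M_m\to B_m$. By \eqref{equation:Coresolution}, $X\in\Fac M_m\cap\Sub M_m$. Since $M_m$ is tilting and $B_m$ has finite global dimension, $X$ has a finite graded resolution with terms in $\add M_m$. The module $X$ and all the kernels in this resolution lie in $\Sub M_m$. By Lemma \ref{lemma:Pairing}(2) the resolution splits, starting from the left. Hence $X\in\add M_m$. As $\dim X\leq\dim\Lambda$ and $m$ is distant, $X=0$.

(3) We have $J_{m+1}\in\Fac M_m$, so by (2) its image in $\Lambda/J_m$ is zero. Assume now that $J_{m+1}=J_m$, and take $T^0,T^1$ as in Proposition \ref{proposition:Identities}. The exact sequence
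$$0\to M_{m+1}\to h(T^1[2])\to h(T^0[2])$$
identifies the ungraded module $M_{m+1}$ with the kernel of $\nu_\Lambda hT^1\to\nu_\Lambda hT^0$, where $\nu_\Lambda$ is the Nakayama functor. Passing to the largest submodules annihilated by $J_m$ does not change this kernel. The resulting map is the Nakayama functor of $B_m$ applied to the resolution \eqref{equation:Resolution}. Its cokernel is $D\Hom(M_m,B_m)=0$. Hence $\bS M_m\cong M_{m+1}[1]$ in $\Db\md B_m$.
\end{proof}

\section{Choosing a cluster tilting subcategory}\label{section:Choice}

To apply these results we need distant integers. We first deal with the case in which there cannot be any.

\subsection{Finitely many cluster tilting subcategories}

Recall from \cite{GG} that an indecomposable graded module stays indecomposable when the grading is forgotten, and that its grading is unique up to a shift.

\begin{proposition}\label{proposition:Finite}
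Assume that $\cD$ has only finitely many cluster tilting subcategories. Then $\alpha=\beta$. If $\alpha\leq1$, then $A$ is derived equivalent to a Dynkin quiver.
\end{proposition}

\begin{proof}
There is a $p>0$ with $\cT[p]=\cT$. After replacing $p$ by a multiple, $P_i[p]\cong F^{-a_i}P_i$ for certain $a_i>0$. If $\Hom(P_i,P_l)\neq0$, then $\Hom(P_i,F^{r(a_i-a_l)}P_l)\neq0$ for all $r$, so $a_i=a_l$. Since $A$ is connected, $F^{-a}A\cong A[p]$ for some $a>0$, and $\alpha=\beta=2-p/a$.

We show that every torsion class in $\md A$ is functorially finite. By Lemmas \ref{lemma:Basis} and \ref{lemma:Pairing}(1), a cluster tilting subcategory $\cU$ gives a support $\tau$-tilting pair over $\Lambda$ in the sense of \cite{AIR}. Its module is $hU$, and its projective part corresponds to $\cT\cap\cU[-1]$. Mutations of $\cU$ give all $n$ mutations of this pair. So the exchange graph of $\Lambda$ has a finite component, and by \cite[Corollary 2.38]{AIR} the whole graph is finite. By \cite{DIJ}, an algebra has finitely many support $\tau$-tilting pairs if and only if it has finitely many bricks, if and only if all its torsion classes are functorially finite. The second condition passes from $\Lambda$ to its quotient $A$.

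For a silting object $T\in\cD$, put $\cX_T=\{X\mid\Hom(T,X[i])=0\text{ for }i>0\}$. Call $\cX_T$ \emph{admissible} if $T$ is tilting and $\gldim\End T\leq2$. By Serre duality and the formula for the global dimension, this is equivalent to
$$\bS\cX_T\subseteq\cX_T\quad\text{and}\quad F^{-1}\cX_T\subseteq\cX_T.$$
Let $\cX=\cX_T$ be admissible. The first inclusion gives $\cX[1]\subseteq\cX\cap\tau^{-1}\cX\subseteq\cX$. By Lemma \ref{lemma:Aisles}, the intersection corresponds to a torsion class over $\End T$. The previous paragraph applies to $\End T$ in the place of $A$, so this torsion class is functorially finite. By \cite[Theorems 2.7 and 3.2]{AIR}, $\cX\cap\tau^{-1}\cX=\cX_{T'}$ for a silting object $T'$. The two inclusions pass to the intersection, which is therefore admissible.

Assume that $\alpha\leq1$, that is, $p\geq a$. Then $\tau^{-a}\cD^{\leq0}=\cD^{\leq0}[p-a]\subseteq\cD^{\leq0}$. By iterating the last paragraph, we see that $\bigcap_{j=0}^{a-1}\tau^{-j}\cD^{\leq0}$ is an admissible aisle $\cX_T$. It is stable under $\tau^{-1}$, so $\End T$ is hereditary. This algebra has finitely many bricks, so its quiver is Dynkin.
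\end{proof}

\subsection{Infinitely many cluster tilting subcategories}

\begin{lemma}\label{lemma:Connected}
A cluster tilting subcategory $\cU$ is not the direct sum of two nonzero $F$-stable subcategories $\cU_1,\cU_2$ with $\Hom(\cU_1,\cU_2)=0=\Hom(\cU_2,\cU_1)$.
\end{lemma}

\begin{proof}
Assume that it is. Then $\Hom(\cU_1,\cU_2[j])=0=\Hom(\cU_2,\cU_1[j])$ for $j=0,1,2$, where the case $j=2$ is Serre duality. Let $\cD_i$ consist of the cones of morphisms in $\cU_i$. Every indecomposable object lies in $\cD_1$ or in $\cD_2$.

Let $Y\in\cU_2$ be indecomposable. If $Y[-1]\in\cD_1$, then $Y$ is an extension of objects of $\cU_1[1]$ and $\cU_1[2]$, and $\Hom(Y,Y)=0$. So $Y[-1]\in\cD_2$, and $\Hom(\cU_1,Y[-1])=0$. It follows that $\Hom(\cD_1,\cD_2)=0$, and symmetrically. As $A$ is connected, we may assume that $\cT\subseteq\cD_1$. Then $\Hom(\cT,Y[1])=0=\Hom(\cT,Y)$, which forces $Y=0$.
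\end{proof}

\begin{proposition}\label{proposition:Distant}
If $\cD$ has infinitely many cluster tilting subcategories, then there is one for which all but finitely many integers are distant.
\end{proposition}

\begin{proof}
In this proof, an \emph{orbit} is the $F$-orbit of an indecomposable object $X$ of some cluster tilting subcategory. By Lemma \ref{lemma:Pairing}, the $\Lambda$-module $hX$ has no self-extensions. Such a module defines an open orbit in its module variety. Hence there are only finitely many orbits of a given size.

We can therefore choose a sequence of cluster tilting subcategories in which $r<n$ of the orbits have bounded size, while the sizes of the others tend to infinity. Choose it with $r$ minimal, and suppose that $r>0$.

In each member of the sequence there is an indecomposable $X$ in the bounded part such that one of the two approximations used to mutate at $X$ has a summand in the unbounded part. Indeed, otherwise every morphism between the two parts would factor through arbitrarily many radical morphisms in the bounded part. It would then be zero, contradicting Lemma \ref{lemma:Connected}. Let $Z$ be the approximating object and $X'$ the mutation. Since $h$ is cohomological, $|Z|\leq|X|+|X'|$. So $|X'|$ tends to infinity along the sequence, which contradicts the minimality of $r$. Thus $r=0$.

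Call an orbit \emph{periodic} if it is fixed by a nonzero shift. The shifts of the periodic orbits of size at most $\dim\Lambda$ form a finite set. Since $r=0$, there is a cluster tilting subcategory $\cU$ which avoids this set. For each $i$, the sequence $(U_i[m])_{m\in\bZ}$ then meets each of the finitely many orbits of size at most $\dim\Lambda$ at most once.
\end{proof}

\section{Classification of algebras of Serre dimension at most one}\label{section:Classification}

In this section $A$ is triangular. Proposition \ref{proposition:Finite} proves Theorems \ref{theorem:Main} and \ref{theorem:Inequality} when there are only finitely many cluster tilting subcategories. We may therefore fix $\cU$ as in Proposition \ref{proposition:Distant}, and we use the notation of \S\ref{subsection:Determinant}.

\subsection{Upper and lower Serre dimension}

Let $e(N)$ be the number of $m\in(-N,0]$ with $c_m\neq1$. Corollary \ref{corollary:Determinant} gives
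\begin{equation}\label{equation:Lower}
K_{-N}\geq nN+e(N)-O(1).
\end{equation}

\begin{lemma}\label{lemma:Degrees}
We have $\deg G_{-N}\leq\mu N+o(N)$. Along an infinite sequence of positive integers $N$, we have $\deg G_{-N}^{-1}\geq-\lambda N-o(N)$.
\end{lemma}

\begin{proof}
Take a triangle $T^1\to T^0\to U[-N]\to T^1[1]$ with $T^i\in\cT$ and without trivial summands. A summand $F^aP_i$ of $T^0$ has $\Hom(F^aP_i,U[-N])\neq0$. A summand $F^aP_i$ of $T^1$ has
$$D\Hom(F^{a-1}P_i,U[1-N])\cong\Hom(U[-N],F^aP_i[1])\neq0.$$
The first statement now follows from \eqref{equation:Window}.

By Lemma \ref{lemma:Pairing}(1), $G_m^*\Delta_m$ is the graded Cartan matrix of $\End_\Lambda M_m$. This algebra is a graded quotient of $h_\cU U$, so the exponents in $G_m^*\Delta_m$ are bounded independently of $m$. Hence
$$\val\Delta_m\geq-\deg G_m^{-1}-O(1).$$
The object $A$ lies in the thick subcategory generated by finitely many $F^jU$, and $\inf F^{-a}A=-a/\lambda+o(a)$. So there are arbitrarily large $a$ for which $N=-\inf F^{-a}U$ satisfies $N\geq a/\lambda-o(a)$. The exponent $a$ occurs in $\Delta_{-N}$, and therefore $\val\Delta_{-N}\leq\lambda N+o(N)$ for these $N$.
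\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:Inequality}]
Cramer's rule gives $\deg G_{-N}^{-1}\leq(n-1)\deg G_{-N}-K_{-N}$. By Lemma \ref{lemma:Degrees} and \eqref{equation:Lower}, we find $-\lambda\leq(n-1)\mu-n$.
\end{proof}

\subsection{A piecewise hereditary quotient}

\emph{From now on we assume that $\alpha\leq1$.} Then $\lambda\leq\mu\leq1$, and the inequality we have just proved gives $\lambda=\mu=1$. Furthermore, $K_{-N}\leq n\deg G_{-N}\leq nN+o(N)$, so that $e(N)=o(N)$.

There are thus arbitrarily long intervals of distant integers $m$ with $c_m=1$. On such an interval the ideals $J_m$ decrease, by Proposition \ref{proposition:Equality}, and they change at most $\dim\Lambda$ times. By Lemma \ref{lemma:FinitelyMany}, there are a single ideal $J$ and integers $m_s$, $s\geq1$, such that
\begin{equation}\label{equation:Intervals}
\text{$m$ is distant, $c_m=1$ and $J_m=J$ whenever $|m-m_s|\leq s$.}
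\end{equation}
Put $B=\Lambda/J$. This algebra has global dimension at most two. Let $C$ be its graded Cartan matrix and $\Phi=-(C^*)^{-1}C$ its graded Coxeter matrix. On each of the intervals \eqref{equation:Intervals}, the identities \eqref{equation:Identities} read
\begin{equation}\label{equation:Recursion}
\Delta_m=CG_m,\qquad G_{m-1}=t\,\Phi\,G_m.
\end{equation}

\begin{proposition}\label{proposition:Hereditary}
The algebra $B$ is piecewise hereditary.
\end{proposition}

\begin{proof}
We pass to a limit of $t$-structures, in the spirit of \cite{Mi}. For $m$ as in \eqref{equation:Intervals}, put
$$\cX_m=\{X\in\Db\md B\mid\Hom(M_m,X[i])=0\text{ for }i>0\}.$$
Since $M_m$ is a tilting module, $D^{\leq-1}\subseteq\cX_m\subseteq D^{\leq0}$. By Proposition \ref{proposition:Equality}(3), $\tau^j\cX_{m_s}=\cX_{m_s+j}$ for $|j|\leq s$.

Let $\cX$ consist of the objects $X$ such that, for every $j\in\bZ$, we have $X\in\tau^j\cX_{m_s}$ for all sufficiently large $s$. Then $\cX$ is extension-closed and $\tau$-invariant, and $D^{\leq-1}\subseteq\cX\subseteq D^{\leq0}$. Now apply Lemma \ref{lemma:Aisles}.
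\end{proof}

\subsection{Removing the grading}

\begin{lemma}\label{lemma:Coxeter}
The characteristic polynomial of the graded Coxeter matrix of each block of $B$ does not depend on $t$.
\end{lemma}

\begin{proof}
Let $j>0$, and choose $m=m_s$ with $s\geq j$. By \eqref{equation:Recursion}, $t^jC\Phi^j=\Delta_{m-j}G_m^{-1}$. Let $P_i\to V^0\to V^1\to P_i[1]$ be a triangle with $V^0,V^1\in\cU[m]$. The $i$-th column of $\Delta_{m-j}G_m^{-1}$ is $\udim h(V^0[-j])-\udim h(V^1[-j])$. There is an exact sequence
$$h(P_i[-j])\to h(V^0[-j])\to h(V^1[-j])\to h(P_i[1-j]),$$
so every exponent in this column occurs in the dimension vector of one of the two outer terms. These terms do not depend on $s$. By \eqref{equation:Window} with $\lambda=\mu=1$, all exponents in $\Phi^j$ are $o(j)$.

It follows that the eigenvalues of $\Phi$ have absolute value at most one for both the $t$-adic and the $t^{-1}$-adic absolute value. The same is true for the coefficients of the characteristic polynomial of each block. These coefficients lie in $R$, so they are constant.
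\end{proof}

\begin{proposition}\label{proposition:Grading}
After shifting the degrees of its indecomposable projective modules, the algebra $B$ is concentrated in degree zero.
\end{proposition}

\begin{proof}
We may treat each block separately. By Happel's theorem there is a tilting complex $W$ whose endomorphism algebra $B'$ is a path algebra $kQ$, or a canonical algebra with at least three arms of length at least two. A tilting complex over a graded algebra can be graded \cite[\S6]{Ro}. Thus $B'$ becomes a graded algebra, and the graded derived categories of $B$ and $B'$ are equivalent, compatibly with degree shifts. In particular, their graded Coxeter matrices are conjugate.

It suffices to prove the statement for $B'$. Indeed, if $B'$ is concentrated in degree zero, then its graded derived category is a direct sum of orthogonal subcategories, one for each degree. A suitable degree shift of each indecomposable projective $B$-module lies in the summand of degree zero.

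Choose homogeneous arrows for $B'$. We have to show that every closed walk in its quiver has degree zero, where an arrow traversed backwards counts negatively.

Let $B'$ be canonical. The compositions along the arms are at least three pairwise linearly independent homogeneous elements of a two-dimensional space. So they have the same degree, as required.

Let $B'=kQ$, and let $E(t)$ be the adjacency matrix of $Q$ in which an arrow of degree $d$ counts as $t^d$. The graded Cartan matrix is $(1-E)^{-1}$, and the characteristic polynomial of the graded Coxeter matrix is
$$\chi(x,t)=\det\big((1+x)-xE-E^*\big).$$
For real $x,t>0$ the matrix $xE+E^*$ is nonnegative, so its spectral radius $\rho(x,t)$ is an eigenvalue. As $E^*$ is nilpotent, we can fix a small $x>0$ with $\rho(x,1)<1+x$. Then $\chi(x,1)\neq0$.

Suppose that there is a closed walk of length $\ell$ and of nonzero degree. Reversing it if necessary, the degree is positive. Then the trace of $(xE+E^*)^\ell$ tends to infinity with $t$, and so does $\rho(x,t)$. Hence $\rho(x,t)=1+x$ for some $t$, and $\chi(x,t)=0$. This contradicts Lemma \ref{lemma:Coxeter}.
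\end{proof}

\subsection{Proof of classification}

\begin{proof}[Proof of Theorem \ref{theorem:Main}]
It remains to show that $A$ is derived equivalent to $B$. By Proposition \ref{proposition:Grading}, there are representatives $T_i=F^{a_i}P_i$ of the $F$-orbits in $\cT$ for which $B$ is concentrated in degree zero. Put $T=\bigoplus_iT_i$, and use these representatives to grade $h$. The identities \eqref{equation:Identities} and \eqref{equation:Recursion} hold for any choice of representatives, and now $C$ and $\Phi$ are integer matrices. We will prove that $T$ is a tilting object with $\End T\cong B$.

Fix $s\geq1$. An indecomposable graded $B$-module is concentrated in a single degree. So we can choose representatives of the $F$-orbits in $\cU[m_s]$, with sum $V$, such that $hV$ is concentrated in degree zero. By \eqref{equation:Recursion},
\begin{equation}\label{equation:Pure}
\text{$h(V[-j])$ is concentrated in degree $j$, for $|j|\leq s$.}
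\end{equation}
In particular, $h(\tau V)=h(FV[1])$ is concentrated in degree zero as well.

Take a triangle
\begin{equation}\label{equation:Triangle}
T\to V^0\to V^1\to T[1]
\end{equation}
in which the first map is a minimal left $\cU[m_s]$-approximation. Every summand of $V^0$ receives a nonzero map from $T$, so $V^0\in\add V$. The module $hV^1$ is a quotient of $hV^0$, and no nonzero object of $\cU[m_s]$ has size zero. So $V^1\in\add V$ too.

Next take a triangle $T^1\to T^0\to V\to T^1[1]$ in which $T^0\to V$ is a minimal right $\cT$-approximation. Then $T^0\in\add T$, and the injectivity in \eqref{equation:Resolution} shows that $T^1\in\add T$. Hence $\thick T=\thick V$. The same argument for $\cU[m_s+1]$ gives
$$\thick T=\thick\tau V=F\thick V=F\thick T.$$
Therefore $\thick T$ contains $\cT$, and $\thick T=\cD$.

By \eqref{equation:Pure}, $\Hom(T,V[j])=0$ for $0<|j|\leq s$. The triangle \eqref{equation:Triangle} gives exact sequences
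$$\Hom(T,V^1[j-1])\to\Hom(T,T[j])\to\Hom(T,V^0[j]).$$
So $\Hom(T,T[j])=0$ for $j\neq0,1$ with $|j|<s$. For $j=1$ the vanishing holds because $\cT$ is cluster tilting. Since $T$ does not depend on $s$, it is a tilting object. For $j=0$, the first term of the sequence is zero, and its image is the degree zero part of $J$. Hence $\End T\cong B$. Proposition \ref{proposition:Hereditary} and Happel's theorem complete the proof.
\end{proof}

\begin{remark}
For a fractionally Calabi-Yau algebra, $\alpha$ is the Calabi-Yau dimension. Together with \cite[Theorem 1.1]{vR}, Theorem \ref{theorem:Main} therefore shows that a connected triangular algebra of global dimension at most two which is fractionally Calabi-Yau of dimension at most one is of Dynkin or of tubular derived type.
\end{remark}

\section{Categories with infinitely many simple objects}\label{section:Infinite}

\subsection{Quivers from graphs}

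The computation in this subsection underlies the invariant of Avella-Alaminos and Geiss for gentle algebras \cite{AG}.

Let $\Gamma$ be a graph without loops in which every vertex $v$ has valency $d(v)\in\{1,2,3\}$. Number the edges at $v$ as $e_1(v),\ldots,e_{d(v)}(v)$. Let $Q$ be the quiver whose vertices are the edges of $\Gamma$, with arrows $e_i(v)\to e_{i+1}(v)$ for $i<d(v)$. When $d(v)=3$, we set the path $e_1(v)\to e_2(v)\to e_3(v)$ equal to zero. Let $\cA_\Gamma$ be the category of finite dimensional representations.

Consider walks on $\Gamma$ which obey the following rule. After arriving at $v$ along $e_i(v)$ with $i<d(v)$, leave along $e_{i+1}(v)$. After arriving along $e_{d(v)}(v)$, leave along $e_1(v)$; this step is called the \emph{break} at $v$. Every oriented edge lies on exactly one such walk, which we call a \emph{face}.

Assume that $Q$ is acyclic and that all faces are finite. Then every face has a break, and the breaks cut the faces into pieces, which are nonzero paths of $Q$. Every nonzero path lies in such a piece. Hence the projective and injective representations $P_e$ and $I_e$ are finite dimensional. Each simple object has projective and injective dimension at most two. So $\cA_\Gamma$ has global dimension at most two, and the derived Nakayama functor is a Serre functor on $\Db\cA_\Gamma$.

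Let $M_v$ be the uniserial representation given by the piece which begins at the break at $v$. Let $v^-$ be the vertex of the preceding break on the same face. With $d=d(v)$ and $e_i=e_i(v)$, the bases of paths give exact sequences
$$0\to P_{e_d}\to\cdots\to P_{e_1}\to M_v\to0,\qquad0\to M_{v^-}\to I_{e_d}\to\cdots\to I_{e_1}\to0.$$
Thus $\tau M_v\cong M_{v^-}[d(v)-2]$. Define the \emph{charge} of a face as the sum of $d(v)-2$ over its breaks. If the break at $v$ lies on a face with $r$ breaks and charge $q$, then
\begin{equation}\label{equation:Charge}
\tau^rM_v\cong M_v[q].
\end{equation}
Let $M$ and $M'$ be given by the pieces containing the two orientations of an edge $e$. There is an exact sequence $0\to P_e\to M\oplus M'\to I_e\to0$, and hence a triangle
\begin{equation}\label{equation:Projective}
\tau P_e\to P_e\to M\oplus M'\to\tau P_e[1].
\end{equation}

\subsection{Moving the charge to infinity}

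In a finite graph, the sum of all charges is twice the number of edges minus twice the number of vertices. In an infinite graph there is no such constraint, by the kind of redistribution used in \cite{BW}.

\begin{proof}[Proof of Theorem \ref{theorem:Infinite}]
Start with the graph of the regular hexagonal tiling of the plane. Number its three edge directions, and number the edges at each vertex accordingly. The faces are the hexagons. Each of them has two breaks and charge $2$.

Let $f$ and $f'$ be faces with a common edge $e$. We \emph{transfer} a unit of charge from $f$ to $f'$ as follows. Subdivide $e$ into edges $e'$ and $e''$, in the order in which $f$ passes them. At the new vertex attach an edge $\ell$ with a free end, and number the three edges as $e',\ell,e''$. The face $f$ acquires a break at the free end of $\ell$, and $f'$ acquires a break at the new trivalent vertex. So the charge of $f$ drops by one and the charge of $f'$ rises by one.

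The edges of the first direction join the hexagons into rows $(f_i)_{i\in\bZ}$. Fix $c\in\{2,3\}$. In every row, transfer $ci$ units from $f_i$ to $f_{i+1}$ if $i\geq0$, and $c|i|$ units from $f_{i+1}$ to $f_i$ if $i<0$. In the resulting graph $\Gamma_c$, every face has charge $2-c$. In the quiver, each edge of the first direction has been replaced by a finite linearly oriented chain. So the quiver is still acyclic, and each of its vertices has only finitely many successors. Put $\cA=\cA_{\Gamma_2}$ and $\cA'=\cA_{\Gamma_3}$.

For $c=2$, all $M_v$ are $\tau$-periodic by \eqref{equation:Charge}. Applying powers of $\tau$ to \eqref{equation:Projective} shows that the $\tau$-orbit of each $P_e$ stays in a bounded range of degrees. The $P_e$ generate $\Db\cA$, which proves (2). For $c=3$ we have $\tau^{-r}M_v\cong M_v[1]$, and (3) follows in the same way.

To prove (1), take the edges of two adjacent faces together with all their successors in the quiver. They form a finite connected subgraph $\Gamma'$ with at least two independent cycles. So $\Gamma'$ has more edges than vertices, and one of its faces has charge $q>0$. The projectives of $\cA_{\Gamma'}$ are projectives of $\cA_{\Gamma_c}$, so $\Db\cA_{\Gamma'}$ is a full subcategory of $\Db\cA_{\Gamma_c}$. By \eqref{equation:Charge}, its Serre functor $\bS'$ satisfies $(\bS')^rM\cong M[r+q]$ for some indecomposable $M$ and some $r>0$.

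Suppose that $\Db\cA_{\Gamma_c}\cong\Db\cH$ with $\cH$ hereditary. Every indecomposable $X$ of $\Db\cA_{\Gamma'}$ lies in some $\cH[i]$. Since $\Hom(X,\bS'X)\neq0$, the object $\bS'X$ then lies in $\cH[i]$ or in $\cH[i+1]$. This gives $r+q\leq r$, a contradiction.
\end{proof}

\end{document}
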